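\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}

\title{A symplectic shooting procedure for the internal dynamics of NHIMs and the accuracy of its pictures for infinite times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The internal dynamics of a normally hyperbolic invariant manifold (NHIM) is often drawn by projecting a trajectory repeatedly onto the stable manifold. We show in a solvable case that such a procedure, with a search horizon of $N$ iterations, can drift off a KAM curve by a distance of order $1/N$. We replace it by a procedure which shoots $N+1$ steps forward and $N$ steps back. The resulting map is exact symplectic for every $N$, in any dimension and codimension, and under an explicit cone condition it converges exponentially to the internal dynamics. For analytic systems it reproduces each Diophantine twist torus whose stable and unstable leaves cross the shooting sections transversally, with the correct frequency and an exponentially small error. For 3 degrees of freedom the trajectories computed near such a curve stay exponentially close to it forever. These last results need no surrounding NHIM, so they also cover the remnants of a decayed one. We verify their assumptions for an electron in a weakly perturbed magnetic dipole field.
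\end{abstract}

\section{Introduction}

Transport in Hamiltonian systems with several degrees of freedom (dof) is organised by normally hyperbolic invariant manifolds (NHIMs) and by their stable and unstable manifolds \cite{fen}. Many tools exist to compute these objects, among them normal forms \cite{wsw}, the parameterization method \cite{haro} and cone conditions \cite{cz}. Other searches use trajectories only, like the procedure of Nusse and Yorke \cite{ny}, the bisection in isolating blocks \cite{ael} and the binary contraction \cite{bin}. Gonzalez Montoya and Jung \cite{gj22,gj25} use a search of this kind to draw the internal dynamics of a NHIM. They iterate the 4-dimensional Poincar\'e map of a 3-dof system, and from time to time they move the point along a line to the maximum of the dwelling time near the NHIM. In this way they follow the NHIM through its decay and display the KAM islands which remain. Their justification of the procedure is qualitative.

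The true internal dynamics is symplectic, and its KAM curves owe their existence to this property. The corrections of the procedure do not respect it. So we may ask whether a search with trajectories of finite length can give a picture which remains correct however many points we plot. In this article we construct such a search. It needs the same one-dimensional root searches as \cite{gj22}, and no normal form, frequency or grid. We obtain the following results.

\begin{itemize}
\item For every horizon $N$ the procedure defines an exact symplectic map $T_N$ (Proposition 2). Under a cone condition on single steps, $T_N$ converges exponentially to the internal dynamics, which may be chaotic. The dimension and the codimension are arbitrary (Theorem 1).
\item Near a whiskered KAM torus with normal multiplier $\Lambda$, the map $T_N$ has an invariant torus with the same frequency. The error is $O(\sigma^{-N})$ for every $\sigma<\Lambda$. For 3 dof this bound holds for all times along the computed trajectories. No NHIM needs to exist around the torus (Theorem 2).
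\item The projection procedure with a finite horizon does not have this property. In an example covered by Theorem 2, its error for infinite times is at least $1/(5N)$ for two thirds of all horizons (Proposition 1).
\end{itemize}

Several ingredients come from earlier work. To define a reduced map by matching two trajectories of different lengths is the idea of the implicit equation-free methods, whose convergence is proved for attracting slow manifolds in \cite{ms1,ms2}. Boundary value problems for slow manifolds of saddle type are used in \cite{gk}, their Hamiltonian version goes back to Shilnikov and is studied in \cite{bn}, and the truncation of connecting orbits is analysed in \cite{beyn}. That symplectic time stepping preserves KAM tori is known from \cite{shang}. What we add is the two-sided matching with Lagrangian boundary conditions, which makes the reduction itself exact symplectic, together with the results listed above. We know of no earlier trajectory search for NHIMs with either this property or an error bound on KAM curves for infinite times.

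In section 2 we exhibit the drift and describe the new procedure. In section 3 we prove its convergence. In section 4 we treat infinite times and the magnetic dipole of \cite{gj22}. Section 5 contains final remarks.

\section{The drift of the projection procedure and a symplectic alternative}

\subsection{A solvable case to start from}

The projection procedure of \cite{gj22} keeps the tangential coordinates and the normal position $\rho$ fixed, and it adjusts the normal momentum $p$. Any real search stops at a finite accuracy. We model this by a horizon $N$: the value of $p$ is accepted when the trajectory is on the surface $\rho=0$ after $N$ further iterations. We apply this correction after every $l$ iterations, where $l\ge1$ is fixed.

Consider the exact symplectic map
\begin{equation}
F(\theta,J,u,s)=(\theta+J,\;J,\;\Lambda u,\;s/\Lambda),\qquad \Lambda>1,
\label{ridge}
\end{equation}
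where $\theta$ is an angle. Its NHIM $u=s=0$ is filled by the invariant curves $J=\mathrm{const}$. We observe the map in the canonical coordinates $(\theta,I,\rho,p)$ given by
\[
p=u-s,\qquad \rho=u+s+\cos\theta,\qquad I=J+p\sin\theta .
\]
Then the NHIM lies over the wavy ridge $\rho=\cos\theta$.

\begin{proposition}
Let $J_0/\pi$ be irrational. For a set of horizons $N$ of density $2/3$, every trajectory of the projection procedure which starts at an accepted point with $J=J_0$ and $|s|\le1$ reaches $|J-J_0|>1/(5N)$. This takes $O(\Lambda^N/N)$ corrections.
\end{proposition}

\begin{proof}
Put $\eta=\Lambda^{-N}$. A point is accepted when $u+\eta^2s+\eta\cos(\theta+NJ)=0$. After $l$ iterations the angle is $\bar\theta=\theta+lJ$. A change of $p$ by $\Delta$ at fixed $\theta,I,\rho$ changes $(u,s,J)$ by $(\Delta/2,-\Delta/2,-\Delta\sin\bar\theta)$. The left side of the acceptance condition has derivative $1/2+O(N\eta)$ in $\Delta$. So for large $N$ there is exactly one correction,
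\[
\Delta=2\eta\left[\Lambda^l\cos(\bar\theta+(N-l)J)-\cos(\bar\theta+NJ)\right]+O(N\eta^2),
\]
and it preserves $|s|\le1$. With $b(J)=e^{i(N-l)J}(\Lambda^l-e^{ilJ})$, the change of $J$ is
\[
\eta\,\im\left[b(J)(1-e^{2i\bar\theta})\right]+O(N\eta^2).
\]
Near $J_0$ we remove the oscillating part by the variable
\[
\hat J=J+\eta\,\im\frac{b(J)e^{2i\theta}}{1-e^{-2ilJ}}=J+O(\eta).
\]
Since $b'=O(N)$, each cycle changes $\hat J$ by $\eta\,\im b(J)+O(N\eta^2)$.

By equidistribution, $|\sin\arg b(J_0)|\ge1/2$ for a set of $N$ of density $2/3$. Take a large $N$ in this set. On the interval $|J-J_0|\le1/(5N)$ the argument of $b$ moves by at most $1/4$, and $|b|\ge\Lambda^l-1$. Therefore $\hat J$ moves in one fixed direction, by at least $\eta(\Lambda^l-1)/5$ per cycle, until $J$ leaves the interval.
\end{proof}

The single corrections are exponentially small, but they accumulate. The computed trajectory crosses a whole band of true invariant curves.

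\subsection{Shooting forward and backward between two sections}

We write the points of the domain of the map as $z=(c,y)$. The tangential coordinates $c$ lie in $\C$, which is $\R^{2d}$ with some coordinates possibly taken modulo $2\pi$. The normal coordinates are $y\in\R^{2m}$. Both sets are canonical, with action form $\alpha=\alpha_c+\alpha_y$ and symplectic form $\Omega=d\alpha$. They need not be adapted to the NHIM. The map $F$ is a smooth diffeomorphism onto its image and is exact symplectic, i.e.\ $F^*\alpha-\alpha$ is exact. Differences of points are taken in the covering space. For the dipole, $d=m=1$, $c=(\phi,L_z)$ and $y=(\rho,p_\rho)$.

We choose two affine Lagrangian subspaces $Y^\pm=\{\ell^\pm=0\}$ of $\R^{2m}$, where $\ell^\pm$ are affine maps onto $\R^m$, and we form the sections $\Sigma^\pm=\C\times Y^\pm$. For $m=1$ any straight lines will do, for example $\rho=\rho_0$. An \emph{$N$-segment} is an orbit piece $z_0,\dots,z_N$ with $z_0\in\Sigma^-$ and $z_N\in\Sigma^+$. We only use segments which stay near the NHIM in between. They define a map $R_N:c_0\mapsto c_N$, and our approximation of the internal dynamics is
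\begin{equation}
T_N=R_N^{-1}\circ R_{N+1}.
\label{TN}
\end{equation}
For the sections $\rho=\rho_0$, one application of $T_N$ consists of two scalar searches.
\begin{enumerate}
\item Start at $(c,\rho_0,p_\rho)$ and adjust $p_\rho$ so that $\rho=\rho_0$ after $N+1$ iterations. Call the final tangential coordinates $c_*$.
\item Start at $(c_*,\rho_0,p_\rho)$ and adjust $p_\rho$ so that $\rho=\rho_0$ after $N$ backward iterations. The tangential coordinates reached are $T_N(c)$.
\end{enumerate}
To display the position of the NHIM as well, we take $N=2n$ and plot the point with index $n$ of the first segment. We call it the \emph{plotted point} $x(c)$.

\begin{proposition}
For any family of segments which depends smoothly on $c_0$, the map $R_N$ is exact symplectic. Hence $T_N$ is exact symplectic for every $N$.
\end{proposition}

\begin{proof}
We have $(F^N)^*\alpha-\alpha=dW$ for some function $W$. The restriction of $\alpha_y$ to $Y^\pm$ is closed, since $Y^\pm$ is Lagrangian, and so it equals $dw^\pm$ for some function $w^\pm$. Pulling back to the family of segments gives
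\[
R_N^*\alpha_c-\alpha_c=d\left[W(z_0)+w^-(y_0)-w^+(y_N)\right].
\]
Inverses and compositions of exact symplectic maps are exact symplectic.
\end{proof}

\section{The convergence of the shooting procedure to the internal dynamics of a NHIM}

We now need a condition which guarantees that the segments exist and forget their boundary data quickly. Let $y=(u,s)$ be linear coordinates with $u,s\in\R^m$, roughly along the unstable and the stable directions. Let $\mathbb B$ be the closed unit ball of a norm on $\R^m$, and let $D=\C\times\mathbb B\times\mathbb B$ lie in the domain of $F$. We put $|z|=\max(|c|,|u|,|s|)$. A \emph{step} is a pair of points $z$ and $\bar z=F(z)$, both in $D$. We assume the following cone condition, of the type used in \cite{cz}.

\begin{itemize}
\item[(C1)] If we prescribe $\bar u,s\in\mathbb B$ and either $c$ or $\bar c$, then there is exactly one step with these coordinates. Its coordinates $u$ and $\bar s$ lie in the interior of $\mathbb B$.
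\item[(C2)] There are constants $\lambda>0$, $\mu\ge1$, $0\le\kappa<1$ with $\lambda\mu<(1-\kappa)^2$ such that the differences between any two steps satisfy, with $w=\max(|\Delta\bar u|,|\Delta s|)$,
\begin{gather*}
|\Delta\bar c|\le\mu|\Delta c|+\kappa w,\qquad |\Delta c|\le\mu|\Delta\bar c|+\kappa w,\\
\max(|\Delta u|,|\Delta\bar s|)\le\lambda w+\kappa\min(|\Delta c|,|\Delta\bar c|).
\end{gather*}
\item[(C3)] $Y^-=\{s=g^-(u)\}$ and $Y^+=\{u=g^+(s)\}$, where the affine maps $g^\pm$ have Lipschitz constant at most 1 and send the interior of $\mathbb B$ into itself.
\end{itemize}

For vanishing coupling $\kappa$, the inequality in (C2) is the usual requirement that the normal instability $1/\lambda$ exceeds the tangential instability $\mu$. The section $\rho=\rho_0$ is allowed by (C3), as the line $u=-s$. We fix $\sigma_1,\sigma_2$ and define $q,a$ by
\[
\frac{\mu}{1-\kappa}<\sigma_1<\sigma_2<\frac{1-\kappa}{\lambda},\qquad
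q=\kappa+\max\left(\frac{\mu}{\sigma_1},\lambda\sigma_2\right)<1,\qquad a=\frac{2}{1-q}.
\]
Let $\M$ be the set of points whose whole orbit lies in $D$. This is the NHIM.

\begin{theorem}
Assume (C1)--(C3) and use the segments in $D$.
\begin{itemize}
\item[(i)] For every $N\ge1$, the maps $R_N$ and $T_N$ are exact symplectic diffeomorphisms of $\C$.
\item[(ii)] $\M$ is a Lipschitz graph over $\C$. For $N=2n$ and all $c$,
\[
\operatorname{dist}(x(c),\M)\le a\sigma_2^{-n},\qquad |F(x(c))-x(T_Nc)|\le2a\sigma_2^{-n}.
\]
\item[(iii)] There is a homeomorphism $h:\M\to\C$, independent of $n$, with
\[
\sup_{\C}\left|T_{2n}-h\circ F\circ h^{-1}\right|\le2a^2(\sigma_1/\sigma_2)^n .
\]
\end{itemize}
\end{theorem}

Everything follows from one comparison of orbit pieces.

\begin{lemma}
Let $0\le k\le N$ and $\sigma\in\{\sigma_1,\sigma_2\}$. Suppose that two orbit pieces of length $N\ge1$ in $D$ satisfy $|\Delta s_0|\le|\Delta u_0|+\beta^-$ and $|\Delta u_N|\le|\Delta s_N|+\beta^+$. Then
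\begin{equation}
|\Delta z_j|\le\sigma^{|j-k|}\max\left\{|\Delta c_k|,\ \frac{\sigma^{-k}\beta^-}{1-q},\ \frac{\sigma^{k-N}\beta^+}{1-q}\right\}.
\label{comp}
\end{equation}
Moreover, each value of $c_k$ belongs to exactly one $N$-segment in $D$, and this segment depends smoothly on $c_k$.
\end{lemma}

We can always take $\beta^\pm=2$. We can take $\beta^-=0$ when both pieces start on $\Sigma^-$, and $\beta^+=0$ when both end on $\Sigma^+$.

\begin{proof}
Let $M=\max_j\sigma^{-|j-k|}|\Delta z_j|$. Consider the step from $j$ to $j+1$. Call $i$ the one of these two indices which is nearer to $k$, call $i'$ the other one, and put $e=|i-k|$. Then $w\le\sigma^{e+1}M$, and (C2) gives
\[
|\Delta c_{i'}|\le q\sigma^{e+1}M,\qquad |\Delta u_j|,\ |\Delta s_{j+1}|\le q\sigma^eM .
\]
So all weighted coordinates are at most $qM$, except possibly $c_k$, $s_0$ and $u_N$. The last two are at most $qM+\sigma^{-k}\beta^-$ and $qM+\sigma^{k-N}\beta^+$. This proves Eq.~\ref{comp}.

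For the existence, take any sequence in $D$ with the given $c_k$. In each step recompute $(c_{i'},u_j,s_{j+1})$ from $(c_i,u_{j+1},s_j)$ by (C1). Then put $s_0=g^-(u_0)$ and $u_N=g^+(s_N)$, with the new values on the right. By the same inequalities, this operation contracts the weighted distance by the factor $q$. Its fixed point is the segment, and it lies in the interior of $D$. The inequalities (C2) pass to tangent vectors. So the linearized boundary value problem with $\delta c_k=0$ has only the zero solution, and the implicit function theorem gives the smoothness.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Part (i) follows from Lemma 1 with $k=0$ and $k=N$, and from Proposition 2.

For (ii), take the $2n$-segments with a given middle coordinate $c$ and number their points from $-n$ to $n$. By Eq.~\ref{comp}, each one differs from all longer ones by at most $a\sigma_2^{|j|-n}$. So they converge to a whole orbit in $D$. For two whole orbits, Eq.~\ref{comp} gives in the limit
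\begin{equation}
|\Delta z_j|\le\sigma_1^{|j|}|\Delta c_0| .
\label{whole}
\end{equation}
Therefore $\M$ is a Lipschitz graph over $\C$.

Let $X$ be the $(N+1)$-segment starting at $c$. Comparing it with the whole orbit which has the same tangential coordinates at index $n$ gives the first inequality of (ii). Let $X'$ be the $N$-segment with the same final tangential coordinates as $X$, and let $X''$ be the $(N+1)$-segment starting at $T_Nc$. Eq.~\ref{comp} with $k=N$ and with $k=0$ gives
\begin{equation}
|X_{j+1}-X'_j|\le a\sigma_2^{-j},\qquad |X'_j-X''_j|\le a\sigma_2^{j-N}.
\label{zig}
\end{equation}
The case $j=n$ is the second inequality of (ii).

For (iii) we use the following case of Eq.~\ref{comp}, with $\sigma=\sigma_1$ and $k$ the last index.
\begin{itemize}
\item[$(*)$] Two orbit pieces in $D$ which start on $\Sigma^-$ and have distance at most $\eta$ at index $n$ have distance at most $a\sigma_1^n\eta/2$ at index 0.
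\end{itemize}
For $x\in\M$, let $Z^n(x)$ be the $2n$-segment which has the tangential coordinates of $F^nx$ at index $n$. Let $h_n(x)$ be its initial tangential coordinates. By Lemma 1 and Eq.~\ref{whole}, $h_n:\M\to\C$ is a bi-Lipschitz bijection, and
\begin{equation}
|Z^n_j(x)-F^jx|\le a\sigma_2^{-j}\qquad(0\le j\le n).
\label{leaf}
\end{equation}
By $(*)$, the points $Z^n_0(x)$ converge uniformly. The limit has a forward orbit $Z(x)$ in $D$ which starts on $\Sigma^-$ and satisfies Eq.~\ref{leaf} for all $j\ge 0$. We put $h=\lim h_n$.

The inverses converge uniformly too. For $n'>n$, the $2n$-segment and the $2n'$-segment starting at the same $c$ have distance at most $a\sigma_2^{-n}$ at index $n$. Together with Eqs.~\ref{leaf} and \ref{whole} this gives $|h_n^{-1}c-h_{n'}^{-1}c|\le3a(\sigma_1/\sigma_2)^n$. The two uniform limits are continuous and inverse to each other, so $h$ is a homeomorphism.

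Finally let $c=h(x)$. In the chain
\[
X'_n,\quad X_{n+1},\quad Z_{n+1}(x),\quad F^{n+1}x,\quad Z_n(Fx),
\]
neighbours have distance at most $a\sigma_2^{-n}$, by Eqs.~\ref{zig}, \ref{comp} and \ref{leaf}. The pieces $X'$ and $Z(Fx)$ start on $\Sigma^-$ with the tangential coordinates $T_Nc$ and $h(Fx)$. So $(*)$ with $\eta=4a\sigma_2^{-n}$ proves (iii).
\end{proof}

Eq.~\ref{leaf} explains the meaning of $h$. It carries the internal dynamics along the stable leaves from the NHIM to the section $\Sigma^-$.

\section{The accuracy of the picture for infinite times, also after the decay of the NHIM}

\subsection{The assumptions on the torus and the result}

When a NHIM has decayed, the conditions of section 3 no longer hold globally, but KAM islands can remain. So we now drop (C1)--(C3) and make assumptions on a single torus. Let $F$ be real analytic and $\T^d=\R^d/2\pi\mathbb Z^d$. The letter $C$ denotes constants independent of $N$.

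\begin{itemize}
\item[(W1)] There is an analytic embedding $K$ of $\T^d$ with $F(K(\theta))=K(\theta+\omega)$. The frequency is $(\gamma,\tau)$-Diophantine: $|k\cdot\omega-2\pi l|\ge\gamma|k|^{-\tau}$ for all integer vectors $k\ne0$ and integers $l$.
\item[(W2)] Over the torus there is a continuous invariant splitting $E^s\oplus E^c\oplus E^u$ with dimensions $m,2d,m$. For some $\Lambda>1$, the norms of $DF^j|E^s$ and $DF^{-j}|E^u$ are at most $C\Lambda^{-j}$ for $j\ge0$. A basis of $E^c$ is given by the columns of $DK$ and of an analytic matrix $V$ with
\[
DF(K(\theta))V(\theta)=V(\theta+\omega)+DK(\theta+\omega).
\]
\item[(W3)] There are continuous maps $z^\pm:\T^d\to\Sigma^\pm$ whose orbits $z^\pm_j=F^j\circ z^\pm$ satisfy
\[
|z^-_j(\theta)-K(\theta+j\omega)|+|z^+_{-j}(\theta)-K(\theta-j\omega)|\le C\Lambda^{-j}\qquad(j\ge0).
\]
No nonzero vector tangent to $\Sigma^-$ at $z^-(\theta)$ decays exponentially in the future. No nonzero vector tangent to $\Sigma^+$ at $z^+(\theta)$ decays exponentially in the past. The tangential parts $K^\pm$ of $z^\pm$ are injective.
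\end{itemize}

Conditions (W1) and (W2) describe a whiskered KAM torus as in \cite{fls}. The equation for $V$ is the usual twist condition, after the torsion has been made constant by solving a cohomological equation. Condition (W3) says that the stable leaves of the torus cross $\Sigma^-$ transversally and the unstable leaves cross $\Sigma^+$ transversally. The set $K^-(\T^d)$ is the exact picture of the torus on $\Sigma^-$. The torus may be contractible, like a curve inside a secondary island. For an island chain we replace $F$ by a power.

\begin{theorem}
Assume (W1)--(W3) and let $1<\sigma<\Lambda$. For all large $N$ there is a locally unique branch of segments which follows $z^-$, the torus and $z^+$. It defines $T_N$ on a neighbourhood of $K^-(\T^d)$, and the following holds.
\begin{itemize}
\item[(i)] There is an analytic embedding $K_N$ with
\[
T_N(K_N(\theta))=K_N(\theta+\omega),\qquad \sup|K_N-K^-|\le\sigma^{-N}.
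\]
\item[(ii)] Let $d=1$. Every orbit of $T_N$ which starts within $\sigma^{-N}$ of $K^-(\T)$ is defined for all times. The initial points of its segments stay within $C\sigma^{-N}$ of $z^-(\T)$, and its rotation angle is $\omega+O(\sigma^{-N})$. For $N=2n$, all its plotted points lie within $C\sigma^{-n}$ of $K(\T)$.
\end{itemize}
\end{theorem}

The map of Eq.~\ref{ridge} satisfies the assumptions for each Diophantine $\omega=J_0$, with $\Sigma^\pm=\{\rho=0\}$ and $V=\partial/\partial J$. Its leaves are the $s$-lines and the $u$-lines, and $\rho$ varies along both. So the shooting procedure keeps $J-J_0=O(\sigma^{-N})$ forever, in contrast with the distance $1/(5N)$ of Proposition 1.

The idea of the proof is that the tangential dynamics near the torus grows only linearly. We will find coordinates, independent of $N$, in which $R_N$ is close to $N$ steps of a shear. In Eq.~\ref{TN} all but one of these steps cancel. Proposition 2 then allows us to apply KAM theory.

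\subsection{The connections between the torus and the sections}

In this subsection and the next one, $\sigma$ is any number in $(1,\Lambda)$. Let $\mathcal B_\sigma$ be the space of sequences $(\xi_j)_{j\ge0}$ with finite norm $\sup\sigma^j|\xi_j|$. We put
\[
A_j=DF(z^-_j(\theta)),\qquad \hat A_j=DF(K(\theta+j\omega)),\qquad V_j=(V+jDK)(\theta+j\omega).
\]
By (W2), $V_{j+1}=\hat A_jV_j$ for all integers $j$. In particular, the propagators on $E^c$ grow at most linearly in both time directions.

\begin{lemma}
For real $\theta$, the operator $\mathcal L\xi=\big((\xi_{j+1}-A_j\xi_j)_{j\ge0},\,D\ell^-\xi_0\big)$ is an isomorphism from $\mathcal B_\sigma$ to $\mathcal B_\sigma\times\R^m$. Moreover, suppose that $\delta_{j+1}=A_j\delta_j$, that $\delta_0$ is tangent to $\Sigma^-$ with $\delta c_0=0$, and that $|\delta_j|\le C\chi^j$ for some $\chi<\Lambda$. Then $\delta=0$.
\end{lemma}

\begin{proof}
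Let $\hat A_{j,i}$ be the propagator along the torus from time $i$ to time $j$, and let $\Pi$ be the projection onto $E^s$. For $r\in\mathcal B_\sigma$, the equation $\xi_{j+1}-\hat A_j\xi_j=r_j$ has the solution
\[
\xi_j=\sum_{i<j}\hat A_{j,i+1}\Pi r_i-\sum_{i\ge j}\hat A_{j,i+1}(1-\Pi)r_i
\]
in $\mathcal B_\sigma$. The homogeneous solutions in $\mathcal B_\sigma$ are those in $E^s$. So this difference operator has Fredholm index $m$. Since $A_j-\hat A_j\to0$, replacing $\hat A_j$ by $A_j$ is a compact perturbation. The $m$ boundary conditions reduce the index to 0, and $\mathcal L$ is injective by (W3).

For the second claim choose $\sigma>\chi$. For every homogeneous solution $\xi\in\mathcal B_\sigma$, the product $\Omega(\delta_j,\xi_j)$ is constant and tends to 0. So $\delta_0$ is $\Omega$-orthogonal to $\xi_0$. It is also $\Omega$-orthogonal to $\Sigma^-$, because $\delta c_0=0$ and $Y^-$ is Lagrangian. As $\mathcal L$ is onto, the vectors $\xi_0$ and the tangent space of $\Sigma^-$ span the whole space. Hence $\delta_0=0$.
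\end{proof}

We draw three consequences. First, $\xi_j=z^-_j(\theta)-K(\theta+j\omega)$ solves
\begin{equation}
\xi_{j+1}=F(K(\theta+j\omega)+\xi_j)-F(K(\theta+j\omega)),\qquad \ell^-(K(\theta)+\xi_0)=0 .
\label{half}
\end{equation}
These are analytic equations in $\mathcal B_\sigma$ with derivative $\mathcal L$, and the given solution is continuous in $\theta$ in this space. By the implicit function theorem, $z^-$ is analytic, and $\xi_j=O(\sigma^{-j})$ on a complex strip around the real torus.

Second, on a thinner strip we can solve $\mathcal L\xi=\big(((A_j-\hat A_j)V_j)_j,\,-D\ell^-V_0\big)$. The right side is in $\mathcal B_\sigma$ because the previous estimate also holds for a slightly larger $\sigma$. Then $\zeta^-_j=V_j+\xi_j$ is an analytic matrix solution of the variational equation along $z^-$. It starts tangent to $\Sigma^-$, and $\zeta^-_j-V_j=O(\sigma^{-j})$. Time reversal gives the same facts for $z^+$, with a solution $\zeta^+_j$, $j\le0$. For small $t\in\mathbb C^d$ we define
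\[
Z^\pm_j(\theta,t)=z^\pm_j(\theta)+\zeta^\pm_j(\theta)t,\qquad Z^0_j(\theta,t)=K(\theta+j\omega)+V_j(\theta)t .
\]
The point $Z^\pm_0$ lies on $\Sigma^\pm$. We call its tangential part $\Phi^\pm(\theta,t)$.

Third, $\Phi^\pm$ are coordinate systems near $K^\pm(\T^d)$. Indeed, let $(v,w)$ be in the kernel of $D\Phi^-(\theta,0)$. The solution $\delta_j=Dz^-_jv+\zeta^-_jw$ grows at most linearly, so it vanishes by Lemma 2. It differs from $DK(v+jw)+Vw$, taken at $\theta+j\omega$, by $O(\sigma^{-j})$. Hence $v=w=0$. Since $K^-$ is injective, $\Phi^-$ is a diffeomorphism near $t=0$. The same holds for $\Phi^+$.

\subsection{The shooting map near the torus}

From now on $B_N$ denotes a \emph{subexponential} sequence, i.e.\ $B_N=O(e^{\varepsilon N})$ for every $\varepsilon>0$. We take $B_N\ge N^2$, and we may enlarge it from line to line.

\begin{lemma}
In the coordinates $\Phi^-$, for large $N$, the map $T_N$ is defined and analytic for $|\im\theta|,|t|\le1/B_N$, and
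\begin{equation}
T_N(\theta,t)=(\theta+\omega+t,\;t)+O\big(B_N(\sigma^{-N}+|t|^2)\big).
\label{shear}
\end{equation}
\end{lemma}

\begin{proof}
\emph{An approximate segment.} For $0\le j\le N$ put
\[
p_j=Z^-_j(\theta,t)-Z^0_j(\theta,t),\qquad p'_j=Z^+_{j-N}(\theta+N(\omega+t),t)-Z^0_j(\theta,t),
\]
and $\hat z_j=Z^0_j+p_j+p'_j$. Taylor's formula gives
\[
Z^0_{j-N}(\theta+N(\omega+t),t)=Z^0_j(\theta,t)+O(N^2|t|^2).
\]
Therefore $p_j=O(\sigma^{-j})$ and $p'_j=O(\sigma^{j-N}+N^2|t|^2)$. Each of the sequences $Z^0$, $Z^0+p$ and $Z^0+p'$ is an orbit up to an error $O(N^2|t|^2)$. At each index at least one of $p_j$ and $p'_j$ is small, and
\[
F(\hat z_j)-F(Z^0_j+p_j)-F(Z^0_j+p'_j)+F(Z^0_j)=O(|p_j||p'_j|).
\]
So $\hat z$ satisfies the equations
\begin{equation}
z_{j+1}=F(z_j),\qquad c_0=\Phi^-(\theta,t),\qquad \ell^-(z_0)=0,\qquad \ell^+(z_N)=0
\label{bvp}
\end{equation}
up to an error $O(\sigma^{-N}+N^2|t|^2)$.

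\emph{The linear problem.} Let $\theta$ be real, $t=0$ and $1<\chi<\Lambda$. We claim that for large $N$, every sequence $\delta$ with residuals $r_j=\delta_{j+1}-DF(\hat z_j)\delta_j$ satisfies
\begin{equation}
\max_j\chi^{-j}|\delta_j|\le C\Big(|\delta c_0|+|D\ell^-\delta_0|+\chi^{-N}|D\ell^+\delta_N|+\max_j\chi^{-j}|r_j|\Big),
\label{lin}
\end{equation}
with $C$ depending on $\chi$ but not on $\theta$ or $N$. Otherwise there are $N\to\infty$, angles and sequences $\delta$ for which the left side is 1, attained at an index $j_N$, while the bracket tends to 0. The shifted sequences $\chi^{-j_N}\delta_{j_N+i}$ are bounded by $\chi^i$ and have norm 1 at $i=0$. Along a subsequence they converge to a nonzero solution of a homogeneous variational equation. There are three cases.
\begin{itemize}
\item $j_N$ stays bounded. The limit is a solution along $z^-$ which is excluded by Lemma 2.
\item $N-j_N$ stays bounded. The limit is a solution along $z^+$ which ends tangent to $\Sigma^+$ and decays exponentially in the past. This is excluded by (W3).
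\item Both tend to infinity. The limit is a solution along the torus, bounded by $\chi^i$ for all integers $i$. The bound for $i\to+\infty$ excludes a component in $E^u$, and the bound for $i\to-\infty$ excludes a component in $E^c\oplus E^s$.
\end{itemize}
This proves Eq.~\ref{lin}. The linearization of Eq.~\ref{bvp} is a square system, so it is invertible, and its inverse is $O(\chi^N)$ in the maximum norm. Since $\chi>1$ is arbitrary, the norm of the inverse is subexponential. By a Neumann series this remains true for $|\im\theta|,|t|\le1/B_N$.

\emph{The true segment.} The second derivatives of Eq.~\ref{bvp} in the maximum norm are bounded independently of $N$. After enlarging $B_N$, the Newton iteration with frozen derivative is therefore a contraction near $\hat z$. It gives a locally unique solution, analytic in $(\theta,t)$ and real for real arguments, with
\begin{equation}
\max_j|z_j-\hat z_j|\le B_N(\sigma^{-N}+|t|^2).
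\label{true}
\end{equation}
Let $G_N(\theta,t)=(\theta+N(\omega+t),t)$. Eq.~\ref{true} at $j=N$ shows that
\[
(\Phi^+)^{-1}\circ R_N\circ\Phi^-=G_N\circ(\mathrm{id}+E_N),\qquad |E_N|\le B_N(\sigma^{-N}+|t|^2).
\]
By the Cauchy estimates, $|DE_N|\le1/2$ on a smaller domain of the same type. So $\mathrm{id}+E_N$ has an inverse there, which differs from the identity by a term with the same type of bound. Since $G_N^{-1}\circ G_{N+1}=G_1$, the map $T_N$ in the coordinates $\Phi^-$ equals $(\mathrm{id}+E_N)^{-1}\circ G_1\circ(\mathrm{id}+E_{N+1})$. This is Eq.~\ref{shear}.
\end{proof}

\subsection{The invariant tori of the shooting map}

The domain in Lemma 3 shrinks with $N$, so we need a KAM theorem with control of the constants. We use the theorem of \cite{lgjv} in the quantitative version of \cite[section 2.3]{fhl}. Its constants are polynomial in the norms of the data and in the inverse distance to the boundary of the domain. It implies the following statement.

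\begin{quote}
Fix an analytic exact symplectic form near $\T^d\times\{0\}$ for which this torus is Lagrangian, and fix $\gamma',\tau'$. There are constants $C,k$ with this property. Let $B\ge C$, let $t_0$ be real with $|t_0|\le1/B$, and let $\omega'$ be $(\gamma',\tau')$-Diophantine. Let $G$ be exact symplectic, homotopic to the identity and analytic for $|\im\theta|,|t-t_0|\le2/B$. Suppose that $B$ bounds the first and second derivatives of $G$ there, and also the inverse of the averaged torsion of the torus $t=t_0$. If
\[
e=\sup_{|\im\theta|\le1/B}|G(\theta,t_0)-(\theta+\omega',t_0)|
\]
satisfies $CB^ke<1$, then $G$ has an invariant torus with frequency $\omega'$. Its parameterization is analytic and within $CB^ke$ of $(\theta,t_0)$ for $|\im\theta|\le1/(2B)$.
\end{quote}

The torsion is the upper right block of $DG$ in the symplectic frame of \cite{fhl}, which is formed by $\partial_\theta$ and a Lagrangian complement.

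\begin{proof}[Proof of Theorem 2]
Choose $\sigma<\sigma'<\min(\Lambda,\sigma^2)$ and apply Lemma 3 with $\sigma'$. By Proposition 2, $T_N$ is exact symplectic for the form $\tilde\Omega=(\Phi^-)^*d\alpha_c$, which does not depend on $N$. The Cauchy estimates bound its first two derivatives by $B_N$. For $t_0=O(\sigma^{-N})$ they also give
\begin{equation}
DT_N(\theta,t_0)=\begin{pmatrix}1&1\\0&1\end{pmatrix}+O(B_N\sigma^{-N/2}).
\label{der}
\end{equation}

Let $P(\theta)$ and $\Gamma(\theta)$ be the $\theta\theta$ block and the $\theta t$ block of $\tilde\Omega$ at $t=0$. In the limit $N\to\infty$, the invariance of $\tilde\Omega$ under $T_N$ gives
\[
P(\theta)=P(\theta+\omega),\qquad \Gamma(\theta)=\Gamma(\theta+\omega)+P(\theta+\omega).
\]
So $P$ is constant, and it vanishes because $\tilde\Omega$ is exact. Then $\Gamma$ is constant and invertible. The Lagrangian complement at $t=0$ has the form $\partial_\theta U(\theta)-\partial_t\Gamma^{-1}$ with a periodic matrix $U$. By Eq.~\ref{der}, the torsion at $t=t_0$ is $-\Gamma^{-1}+U(\theta)-U(\theta+\omega)+o(1)$. Its average has a bounded inverse.

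For $\omega'=\omega+t_0$, Eq.~\ref{shear} gives $e\le B_N\sigma'^{-N}$. Any power of $B_N$ times $e$ is $o(\sigma^{-N})$. So whenever $\omega+t_0$ is Diophantine with constants independent of $N$, there is an invariant torus within $o(\sigma^{-N})$ of $t=t_0$. By the Cauchy estimates it is a graph over $\theta$. The case $t_0=0$ proves (i).

Now let $d=1$. The initial points in (ii) have $|t|\le r/2$, where $r=C\sigma^{-N}$ with a suitable $C$. We claim that each of the intervals $[r,2r]$ and $[-2r,-r]$ contains a $t_0$ for which $\omega+t_0$ is $(\gamma/2,\tau+3)$-Diophantine. For $1\le k\le k_0=(\gamma/4r)^{1/(\tau+1)}$, the required inequality follows from (W1) for all $|t_0|\le2r$. The values of $t_0$ modulo $2\pi$ which violate it for some $k>k_0$ have measure at most
\[
\sum_{k>k_0}\gamma k^{-\tau-3}=O\big(r^{(\tau+2)/(\tau+1)}\big)=o(r).
\]
This proves the claim.

We obtain two invariant curves. The annulus between them contains the band $|t|\le r/2$ and lies in the band $|t|\le3r$. The map $T_N$ is injective on it and preserves both boundary curves, so it maps the annulus onto itself. Hence the orbit is defined and satisfies $|t|\le3r$ for all times. The rotation angle follows from Eq.~\ref{shear}. The statements on the initial and the plotted points follow from Eq.~\ref{true} at $j=0$ and $j=n$, since
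\[
\hat z_0=z^-(\theta)+O(r),\qquad \hat z_n=K(\theta+n\omega)+O(\sigma'^{-n}+Nr).\qedhere
\]
\end{proof}

\subsection{The electron in a perturbed magnetic dipole field}

The example of \cite{gj22} has the Hamiltonian
\[
H=\frac12\left[p_\rho^2+\left(\frac{L_z}{\rho}-\frac{\rho}{(\rho^2+z^2)^{3/2}}\right)^2+\left(p_z-\epsilon\frac{\rho^2\sin2\phi}{(\rho^2+z^2)^{5/2}}\right)^2\right].
\]
Let $F$ be the return map for upward crossings of the plane $z=0$ at a fixed energy $E>0$. It is analytic and exact symplectic for $\alpha=L_zd\phi+p_\rho d\rho$. For $\epsilon=0$ and $L_z$ below $L_{max}=(32E)^{1/4}$, the Lyapunov orbit over the saddle of the effective potential gives an invariant curve $L_z=\mathrm{const}$. According to \cite{gj25}, the NHIM formed by these curves starts to decay as soon as $\epsilon\ne0$. So the local form of Theorem 2 is what we need here.

\begin{proposition}
For almost every $L_z$ in an interval just below $L_{max}$, and for all sufficiently small $\epsilon$ depending on $L_z$, this curve continues to an invariant curve which satisfies (W1)--(W3). We can take $\Sigma^\pm=\{\rho=\rho_0\}$, where $\rho_0$ is the radius of the unperturbed curve.
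\end{proposition}

\begin{proof}
First let $\epsilon=0$. By scaling we pass to $L_z=1$ and the energy $E/L_z^4$. With $x=\rho-2$ the effective potential is
\[
\frac1{32}-\frac{x^2}{64}+\frac{3z^2}{128}-\frac{3xz^2}{64}-\frac{3z^4}{1024}+\dots,
\]
where the omitted terms have order at least 6 if $x$ counts as order 2. The Lyapunov family is analytic in its amplitude $A$. We write $z=A\cos\psi+O(A^3)$, with a phase $\psi$ which advances at the rate $\varpi$. The equations
\[
\ddot x=\frac{x}{32}+\frac{3z^2}{64}+\dots,\qquad \ddot z=-\frac{3z}{64}+\frac{3xz}{32}+\frac{3z^3}{256}+\dots
\]
give, up to terms $O(A^4)$,
\[
x=-\frac{3A^2}{4}-\frac{3A^2}{28}\cos2\psi,\qquad \varpi^2=\frac3{64}\left(1+\frac{159}{112}A^2\right),\qquad \frac{E}{L_z^4}=\frac1{32}+\frac{3A^2}{128}.
\]
The angular velocity is $\dot\phi=\rho^{-2}-(\rho^2+z^2)^{-3/2}=\frac18-\frac{x}{16}+\frac{3z^2}{64}+O(A^4)$. Its mean is $\frac18(1+\frac9{16}A^2)+O(A^4)$. Dividing by $\varpi$, we find the rotation angle
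\[
\omega=\frac{2\pi}{\sqrt3}\left(1-\frac{33}{224}A^2+O(A^4)\right).
\]
Hence $d\omega/dL_z\ne0$ just below $L_{max}$, and $\omega$ is Diophantine for almost every such $L_z$. The matrix $V$ of (W2) is $\partial K/\partial L_z$ divided by $d\omega/dL_z$.

For $A\to0$, the linearized map in $(\rho,p_\rho)$ tends to the flow of $\ddot x=x/32$ over one period. Its eigenvectors $(1,\pm1/\sqrt{32})$ are transversal to $\rho=\rho_0$. So for small $A$, (W1)--(W3) hold at $\epsilon=0$ with $z^\pm=K$.

By the main theorem of \cite{fls}, a Diophantine whiskered twist torus persists under small analytic exact symplectic perturbations. The new torus has the same frequency, is close to the old one on a complex strip, and again has the splitting and the twist. This gives (W1) and (W2) for small $\epsilon$. The implicit function theorem for Eq.~\ref{half} continues $z^-$, and likewise $z^+$, to maps which are close to the old ones on a strip. So $K^\pm$ remain injective. The local leaves change little in the $C^1$ sense, so they remain transversal to the section. This is (W3).
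\end{proof}

For $A\to0$ the normal multiplier tends to $\exp(2\pi\sqrt{2/3})\approx169$. So for the curves of small amplitude, each further iteration in the horizon asymptotically gains about two decimal digits in the bound $\sigma^{-N}$ of Theorem 2.

\section{Final remarks}

We have replaced the projection onto the stable manifold by two searches in opposite time directions. With this change the truncation of the search becomes an exact symplectic perturbation of the internal dynamics, and KAM theory controls its effect for all times. To keep a trajectory within a distance $\delta$ of a KAM curve forever, a horizon $N=O(\log(1/\delta))$ is enough.

This matters for the study of decay. In \cite{gj22,gj25} the trajectories which leave along the NHIM are distinguished from those which KAM curves confine. For the shooting procedure the curves of Theorem 2 are exact barriers. If $T_N$ is continuous and injective on a disc or an annulus bounded by them, then it maps this region onto itself. No computed trajectory can leak out, including those in the enclosed chaos layers.

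The results have some limits. They concern exact arithmetic, and we have made no numerical experiments. The constants in Theorem 1 are explicit, but the smallest horizon in Theorem 2 and the range of $\epsilon$ in Proposition 3 are not. In particular, we have not verified the assumptions at the values of $\epsilon$ plotted in \cite{gj22}. Proposition 1 does not contradict those plots either, since a zoom to machine accuracy makes the drift very slow. It shows that the projection procedure with a fixed horizon cannot be trusted for arbitrarily many points.

The parameterization method \cite{haro,fls} computes a single torus of prescribed frequency with quadratic convergence. The map $T_N$ serves a different purpose, since it displays the tori and the chaotic parts together without knowing them beforehand. For 4 or more degrees of freedom, Theorem 1 and Theorem 2(i) hold unchanged. Only the confinement in Theorem 2(ii) is special to 2-dimensional internal dynamics, where invariant curves separate the domain.

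\end{document}
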